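\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{assump}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\PI}{\mathrm{PI}}

\title{Vaccine Effects in the Naturally Infected\\ without the No-interference Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Codi et al.\ (2026) bounded and identified vaccine effects on post-infection outcomes in the \emph{Naturally Infected}, assuming that vaccinating one participant cannot affect another. We weaken this assumption to monotonicity of spillover. Every participant may affect every other, through a network that is neither observed nor modeled. The bounds and both point identification formulas remain valid for the effect in the trial as it was run, and we determine how accurately a single trial can estimate them. Under exchangeable randomization, the minimax mean squared error has the order of $\max_m\Pr(N=m)$, where $N$ is the number of vaccinees, and plug-in estimators attain it. The optimal error is therefore $n^{-1/4}$ under coin-flip randomization, and no estimator is uniformly consistent when the arm sizes are fixed. Drawing the allocation ratio at random restores the rate $n^{-1/2}$. For unimodal $N$ we also find the optimal tail probabilities, and the minimax rate when each participant is affected by at most $d$ others, for every $d$.
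\end{abstract}

\section{Introduction}

Part of the value of a vaccine lies in what follows infection, such as antibiotic use or admission to hospital. Codi et al.\ (2026) proposed to measure these benefits in the Naturally Infected, the participants who would be infected if left unvaccinated. Their main results bound the effect in this stratum (their Theorem 3) and identify it under an exclusion restriction (Theorem 4) or partial principal ignorability (Theorem 5).

All three results assume independent participants and no interference. For a transmissible pathogen this is restrictive, and the authors leave its removal to future work. The difficulty is that one trial records one epidemic. If a single assignment can change everyone's infection status, the usual laws of large numbers give no reason to expect the two arms to be comparable. Standard remedies restrict the reach of interference, by confining it to groups, making it sparse, or imposing a network model.

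We show that it is enough to restrict its direction. Codi et al.\ already assume that vaccination never causes infection of the recipient. We assume that it never causes infection of anyone, and that any further spillover on the post-infection outcome is monotone. Their assumptions imply ours. Under ours, the three results continue to hold for the effect in the realized trial, with finite-sample error bounds for the plug-in estimators.

The attainable accuracy depends on the randomness in the number of vaccinees. As people are vaccinated one at a time, a given participant's infection status changes at most once. Herd effects can therefore be large at only a few coverage levels, and a design that spreads its coverage widely will rarely meet one of them. We prove that the effective sample size is the spread of the number vaccinated. It has order $1$ for fixed arm sizes, $n^{1/2}$ for coin flips, and $n$ for a random allocation ratio. The matching lower bound holds for all estimators and all designs.

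Related work is discussed in Supplement B, and proofs are in Supplement C.

\section{Background}

For each of $n$ participants we observe a baseline covariate $X_i\in\{1,\dots,K\}$, a vaccine assignment $Z_i\in\{0,1\}$, an infection indicator $S_i$, and an outcome $Y_i\in[0,1]$. Potential outcomes $S_i(\bm z)$ and $Y_i(\bm z)$ are indexed by the whole assignment vector, with $S_i=S_i(\bm Z)$ and $Y_i=Y_i(\bm Z)$. We call the covariates and potential outcomes the \emph{population} and treat them as fixed, so that $\Pr$ and $\E$ refer to the randomization. A random population independent of $\bm Z$ is handled by conditioning. We write $\bm z_{-i}$ for the assignments of everyone but $i$.

\begin{assump}
\emph{Monotone infection.} For all $i$, $S_i(\bm z')\le S_i(\bm z)$ whenever $\bm z'\ge\bm z$ coordinatewise.
\end{assump}

\begin{assump}
\emph{Monotone spillover on the outcome.} For all $i$, $Y_i(\bm z)=y_i\{z_i,S_i(\bm z);\bm z_{-i}\}$, where each of the four functions $y_i(z,s;\cdot)$ takes values in $[0,1]$ and is either nonincreasing or nondecreasing.
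\end{assump}

A population has \emph{degree at most $d$} if each function $S_i(z,\cdot)$ and $y_i(z,s;\cdot)$ depends on at most $d$ of the other assignments. The no-interference model of Codi et al.\ is the case $d=0$. The case $d=n-1$ is no restriction. Our estimators do not use $d$. Supplement A shows that standard epidemic models satisfy Assumption 1, and that monotonicity in one's own assignment alone would not suffice.

Let $N=\sum_iZ_i$ and fix $\kappa\in(0,1/4]$.

\begin{assump}
\emph{Positivity.} $\kappa n\le N\le(1-\kappa)n$.
\end{assump}

\begin{assump}
\emph{Exchangeable randomization.} Given $N$, the vaccinees are a uniformly random set of size $N$.
\end{assump}

Fair coin flips satisfy both assumptions after discarding an event of exponentially small probability. Supplement D treats assignment probabilities that depend on covariates. Throughout, $c$ and $C$ are positive constants depending only on $\kappa$, and $\asymp$ means equality up to such constants. We assume that $n$ exceeds a constant depending only on $\kappa$. A ratio with zero denominator is set to zero.

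\subsection{Post-infection endpoints under interference}

Let $S_i^z=S_i(z,\bm Z_{-i})$ and $Y_i^z=Y_i(z,\bm Z_{-i})$ be the outcomes of participant $i$ under assignment $z$, with the other assignments left as they were. The participant is Immune, Protected or Doomed according as $(S_i^0,S_i^1)$ equals $(0,0)$, $(1,0)$ or $(1,1)$. The Naturally Infected have $S_i^0=1$.

For an array $g=(g_1,\dots,g_n)$, let $\PP g$ be its average over all participants and $\PP_zg$ its average over arm $z$. Our estimands are
\[
\rho_0=\PP S^0,\qquad \psi_z=\PP(S^0Y^z)/\rho_0,\quad z=0,1.
\]
The contrast $\psi_1-\psi_0$ is the effect of one's own vaccination among the Naturally Infected, in the epidemic that took place. For independent and identically distributed participants without interference, $\psi_z$ converges at rate $n^{-1/2}$ to the estimand $\E\{Y(z)\mid S(0)=1\}$ of Codi et al.

Under interference, $\psi_z$ depends on $\bm Z$. Averaging over assignments would give a target that one trial cannot reveal. For example, if an outbreak occurs only when participant 1 is unvaccinated, then a trial that vaccinates participant 1 says nothing about its consequences.

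\section{Identification of effects in the Naturally Infected}

We first express the estimands through averages that involve only $(X,S^0,Y^0)$ or only $(X,S^1,Y^1)$. This step follows the algebra of the case without interference. Section 4 shows that a trial reveals these averages.

Let $I_x=I(X=x)$ and define
\[
q_x=\PP(I_xS^0)-\PP(I_xS^1),\quad
F_x(y)=\PP\{I_x(1-S^1)I(Y^1\le y)\},\quad
\mu_x=\frac{\PP\{I_x(1-S^1)Y^1\}}{F_x(1)}.
\]
Thus $q_x$ is the fraction of participants who are Protected and lie in cell $x$, and $0\le q_x\le F_x(1)$.

\subsection{Bounds}

Put $G_0=\PP(S^0Y^0)$, so that $\psi_0=G_0/\rho_0$, and
\begin{align*}
G_\ell&=\PP(S^1Y^1)+\sum_x\int_0^1\{q_x-F_x(y)\}_+\,dy,\\
G_u&=\PP(S^1Y^1)+\sum_x\int_0^1\min\{q_x,F_x(1)-F_x(y)\}\,dy.
\end{align*}
Let $\psi_{1,\ell}=G_\ell/\rho_0$ and $\psi_{1,u}=G_u/\rho_0$. For $K=1$ these are the trimmed-mean bounds of Codi et al., written in a form that allows ties. For $K>1$ they are the covariate-adjusted bounds.

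\subsection{Exclusion restriction and partial principal ignorability}

The numerators of the two point identification formulas are
\[
G_{\ER}=\PP Y^1-\PP\{(1-S^0)Y^0\},\qquad
G_{\PI}=\PP(S^1Y^1)+\sum_xq_x\mu_x .
\]
We measure departures from the corresponding assumptions by
\[
\beta_{\ER}=\PP\{(1-S^0)(Y^1-Y^0)\},\qquad
\beta_{\PI}=\PP\{(S^0-S^1)(\mu_X-Y^1)\}.
\]
The first vanishes if the vaccine has no average effect in the Immune. The second vanishes if the Immune and the Protected have the same mean of $Y^1$ within each cell. Under the stochastic versions of these assumptions, the corresponding departure has mean square at most $1/n$ (Supplement A).

\begin{thm}\label{thm:id}
Under Assumption 1, for every assignment,
\[
0\le\psi_{1,\ell}\le\psi_1\le\psi_{1,u}\le1,\qquad
G_{\ER}=\rho_0\psi_1+\beta_{\ER},\qquad
G_{\PI}=\rho_0\psi_1+\beta_{\PI}.
\]
The bounds are sharp given the distributions of $(X,S^0,Y^0)$ and of $(X,S^1,Y^1)$ among the participants.
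\end{thm}

See Supplement C.1 for the proof.

\section{Estimation}

\subsection{Plug-in estimators}

In arm $z$ we observe $(S^z,Y^z)$. We therefore replace $\PP$ by $\PP_z$ in every average involving $(S^z,Y^z)$, and mark the result with a subscript $n$. This gives $\rho_{0,n}=\PP_0S$. Dividing the five estimated numerators by $\rho_{0,n}$ gives $\psi_{0,n}$, $\ell_n$, $u_n$, $\psi_{1,\ER,n}$ and $\psi_{1,\PI,n}$.

Their accuracy depends on the effect of one additional vaccination. Let $T_i(A)$ be the vector $(S_i^0,S_i^1,Y_i^0,Y_i^1)$ when $A$ is the set of vaccinees other than $i$. Put those $n-1$ other participants in uniformly random order, and let $A_m$ consist of the first $m$. The \emph{marginal herd effect} is
\[
h_m=\frac1n\sum_{i=1}^n\E\,\|T_i(A_m)-T_i(A_{m-1})\|_1,\qquad m=1,\dots,n-1.
\]
We also define
\[
\omega=\left\{\frac{d+1}{n(n-d)}\right\}^{1/2},
\]
which increases from $1/n$ at $d=0$ to $1$ at $d=n-1$.

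\begin{thm}\label{thm:est}
Under Assumptions 1--4 there is a random variable $W\ge|\rho_{0,n}-\rho_0|$ such that
\begin{align}
\rho_{0,n}\max\{|\psi_{0,n}-\psi_0|,\ |\ell_n-\psi_{1,\ell}|,\ |u_n-\psi_{1,u}|\}&\le W,\label{eq:W1}\\
\rho_{0,n}\,|\psi_{1,\star,n}-\psi_1|&\le W+|\beta_\star|,\qquad\star\in\{\ER,\PI\},\label{eq:W2}
\end{align}
and, for every possible value $m$ of $N$,
\begin{equation}\label{eq:cond}
\E(W^2\mid N=m)\le512K\left(\frac1m+\frac1{n-m}+3h_m\right).
\end{equation}
Moreover $\sum_mh_m\le8$. If the degree is at most $d$, then $h_m\le C\omega$ for $\kappa n\le m\le(1-\kappa)n$.
\end{thm}

The proof is in Supplement C.2. The bound $\sum_mh_m\le8$ says that, in any population, $h_m$ is of order at most $1/n$ for most $m$. The investigator does not know which values of $m$ are exceptional, but can make each of them unlikely.

\subsection{Accuracy under a given design}

For $R>0$, let $Q(R)$ be the largest probability that $N$ gives to $\lceil R\rceil$ consecutive integers. Let $Q^*(R)$ be the largest probability that it gives to any $\lceil R\rceil$ integers. The two agree when $N$ is unimodal, and always $Q(1)=Q^*(1)=\max_m\Pr(N=m)$.

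\begin{thm}\label{thm:upper}
Under Assumptions 1--4, for a population of degree at most $d$ and every $t>0$,
\[
\E W^2\le CK\omega\,Q^*(1/\omega),\qquad \Pr(W>t)\le C\,Q^*(K/t^2).
\]
In particular, $\E W^2\le CK\,Q(1)$ with no restriction on the degree.
\end{thm}

See Supplement C.3. By Markov's inequality, the interval $[\ell_n-\psi_{0,n},\,u_n-\psi_{0,n}]$, widened on each side by $2\rho_{0,n}^{-1}\{CKQ(1)/\alpha\}^{1/2}$, covers $\psi_1-\psi_0$ with probability at least $1-\alpha$. If $\rho_{0,n}=0$, we take the interval to be $[-1,1]$.

\section{Optimality and the choice of design}

The next result shows that the rates above cannot be improved. It does not require exchangeability, so it also covers blocked, matched and cluster-randomized designs.

\begin{thm}\label{thm:lower}
Consider any design satisfying Assumption 3, any $0\le d\le n-1$, and any $R\ge1/\omega$. For every estimator $\hat\psi$ there is a population of degree at most $d$ that satisfies Assumptions 1--2, has $K=1$, has $Y_i=S_i$ and $\rho_0\ge1/4$ under every assignment, and for which
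\[
\Pr\big(|\hat\psi-\psi_1|>cR^{-1/2}\big)\ge c\,Q(R).
\]
\end{thm}

See Supplement C.4. When $Y_i=S_i$ we have $\beta_{\ER}=\beta_{\PI}=0$ and $\psi_{1,\ell}=\psi_1=\psi_{1,u}$. The lower bound therefore holds even when both point identification assumptions are true.

Let $\mathcal P_d$ contain the populations of degree at most $d$ that satisfy Assumptions 1--2 and have $K=1$ and $\rho_0\ge\kappa$ under every assignment. Let $\theta$ be $\psi_{1,\ell}$, $\psi_{1,u}$ or $\psi_1$. For $\theta=\psi_1$, restrict $\mathcal P_d$ by requiring $\beta_{\ER}\equiv0$, or $\beta_{\PI}\equiv0$, or both.

\begin{thm}\label{thm:minimax}
Under Assumptions 3--4,
\[
\inf_{\hat\theta}\sup_{\mathcal P_{n-1}}\E(\hat\theta-\theta)^2\asymp\max_m\Pr(N=m).
\]
If $N$ is unimodal, then for all $0\le d\le n-1$ and $0<t\le c$,
\[
\inf_{\hat\theta}\sup_{\mathcal P_d}\E(\hat\theta-\theta)^2\asymp\omega\,Q(1/\omega),\qquad
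\inf_{\hat\theta}\sup_{\mathcal P_{n-1}}\Pr(|\hat\theta-\theta|>t)\asymp Q(t^{-2}).
\]
The plug-in estimators, truncated to $[0,1]$, attain all these rates. The same rates hold for $\theta-\psi_0$.
\end{thm}

The proof is in Supplement C.5, and Table 1 gives the main special cases.

\begin{table}[h]
\centering
\caption{Order of the minimax root mean squared error.}
\begin{tabular}{lccc}
\toprule
Design & No interference & Degree $1\le d\le n/2$ & Unrestricted degree\\
\midrule
Fixed arm sizes & $n^{-1/2}$ & $d^{1/4}n^{-1/2}$ & $1$\\
Fair coin flips & $n^{-1/2}$ & $d^{1/4}n^{-1/2}$ & $n^{-1/4}$\\
$N$ uniform on $[n/3,2n/3]$ & $n^{-1/2}$ & $n^{-1/2}$ & $n^{-1/2}$\\
\bottomrule
\end{tabular}
\end{table}

An exchangeable design thus permits uniformly consistent estimation over $\mathcal P_{n-1}$ if and only if $\max_m\Pr(N=m)\to0$. By Theorem \ref{thm:lower}, this condition is necessary for non-exchangeable designs too. It fails for matched pairs and for permuted blocks of bounded length.

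Every design has $Q(R)\ge R/(2n)$ for $1\le R\le n$. Theorem \ref{thm:lower} then gives, for every estimator,
\begin{equation}\label{eq:tail}
\sup_{\mathcal P_{n-1}}\Pr\big(n^{1/2}|\hat\theta-\theta|>x\big)\ge c\,x^{-2},\qquad1\le x\le cn^{1/2}.
\end{equation}
The last design in Table 1 attains this bound, so it is optimal up to constants among all designs satisfying Assumption 3.

\section{Discussion}

The bounds and identification formulas for the Naturally Infected can be used when participants infect one another, provided that spillover is monotone. With a randomly drawn allocation ratio, they can be estimated at the same rate as without interference, and no contact data are needed.

This guarantee averages over the draw of $N$, and the estimand refers to the coverage that was drawn. Conditional on $N=m$, the guarantee is \eqref{eq:cond}, which depends on $h_m$. The same inequality shows that conventional designs keep the rate $n^{-1/2}$ when $h_m=O(1/n)$ at the coverage used. The populations that defeat them have abrupt epidemic thresholds.

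The Gaussian limits that Codi et al.\ obtain for their one-step estimators cannot hold uniformly, with bounded variances, in the present model, since that would contradict \eqref{eq:tail}. We have assumed a bounded outcome and finitely many covariate cells. Our constants are conservative, and we have not optimized the dependence on $K$ or on a small attack rate. For designs that are not exchangeable, and for intermediate degrees when $N$ is not unimodal, we have not determined the exact risk in general.

\appendix
\section*{Supplemental Material}
\renewcommand{\thethm}{S\arabic{thm}}\setcounter{thm}{0}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\theequation}{S\arabic{equation}}\setcounter{equation}{0}

\section{Additional detail on the assumptions}

\emph{Transmission models.} Before randomization, fix a set of initial cases and a directed multigraph on the community, including people outside the trial. An edge is a contact that would transmit infection after a given delay. Vaccinating either endpoint may delete the edge or lengthen its delay. A participant is infected if some path from an initial case arrives before the end of follow-up. Further vaccination can only remove or lengthen paths, so Assumption 1 holds. Reed--Frost and standard SIR epidemics with leaky or all-or-nothing vaccines have this representation. The assumption can fail if people take more risks when others are vaccinated.

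\emph{Monotonicity across participants cannot be dropped.} Suppose that only $S_i^1\le S_i^0$ is required, and take any design satisfying Assumption 3. Let $Y_i=S_i$, and let $\lfloor\kappa n/2\rfloor$ participants be always infected. In one population, all others are never infected. In a second, all others have $S_i^1=0$, and have $S_i^0=1$ exactly when $1+\sum_{j\ne i}Z_j$ has the more probable parity of $N$. When $N$ has that parity, the two populations give identical data, although $\psi_1=1$ in the first and $\psi_1\le1/2$ in the second. In one of them, any estimator errs by at least $1/4$ with probability at least $1/4$. Limited violations can be tolerated: the proof of \eqref{eq:W1}--\eqref{eq:cond} uses only $S_i^1\le S_i^0$, so $\sum_mh_m\le V$ gives $\E W^2\le CK(1+V)Q(1)$.

\emph{Stochastic identifying assumptions.} Let the population be random. In the model of Codi et al., the exclusion restriction makes $\beta_{\ER}$ an average of independent mean-zero terms bounded by one, so $\E\beta_{\ER}^2\le1/n$. The same bound holds under interference if, given everyone's strata, the effects $Y_i^1-Y_i^0$ of the Immune are uncorrelated with mean zero.

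Similarly, $\beta_{\PI}=n^{-1}\sum_iw_iY_i^1$, where $w_i=(1-S_i^1)q_x/F_x(1)-(S_i^0-S_i^1)$ for $i$ in cell $x$. These weights lie in $[-1,1]$, vanish when $S_i^1=1$, and sum to zero in each cell. Suppose that, given everyone's covariates and strata, the $Y_i^1$ with $S_i^1=0$ are uncorrelated and have means depending only on $X_i$. Partial principal ignorability for independent participants is a special case. Then $\E\beta_{\PI}^2\le1/n$. If the cells coarsen a continuous covariate and the means vary by at most $a$ within cells, the bound becomes $a^2+1/n$.

\section{Relationship to existing literature}

The estimand and the identifying formulas are those of Codi et al.\ (2026). Trimming bounds go back to Horowitz and Manski (1995), Zhang and Rubin (2003) and Lee (2009). Jiang et al.\ (2022) developed efficient estimation under principal ignorability. Chen et al.\ (2026) and Park et al.\ (2026) give sharp sensitivity bounds for its violation. These works all index potential outcomes by a participant's own assignment. Principal strata for vaccines have been studied under interference within households (VanderWeele and Tchetgen Tchetgen, 2011; Halloran and Hudgens, 2012).

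The closest work on unknown interference is that of S\"avje et al.\ (2021), from whom we take the idea of effects conditional on the other assignments. For the expectation of the average such effect, they obtain the rate $(d_{\rm avg}/n)^{1/2}$ under coin flips. Here $d_{\rm avg}$ is the average number of units that share a source of interference with a given unit. They do not assume monotonicity, and they note that fixed-size designs need additional conditions. Their consistency result requires $d_{\rm avg}=o(n)$, whereas our model allows $d_{\rm avg}=n$. Leung (2022) and Li and Wager (2022) allow richer dependence by imposing network structure.

Choi (2017) used monotonicity in place of network assumptions to obtain one-sided inference on attributable effects. The quantity $nh_m$ is related to the average indirect effect of Hu et al.\ (2022). Coverage is commonly randomized across many groups in order to estimate spillover (Hudgens and Halloran, 2008). Here it is randomized once, in one population, to control the error in a direct effect. We are not aware of earlier minimax results for monotone interference.

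Several ideas in the proofs come from the analysis of Boolean functions (O'Donnell, 2014). The bound on $\sum_mh_m$ is a fixed-size form of the integrated Margulis--Russo formula. The bound on each $h_m$ is a fixed-size form of the square-root bound on the total influence of a monotone function. The populations in Theorem \ref{thm:lower} adapt the random monotone formulas of Talagrand (1996), with each clause shared among its members. The testing step is Le Cam's method.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:id}}

\begin{proof}
Let $p_x(y)=\PP\{I_x(S^0-S^1)I(Y^1>y)\}$. Then
\[
\rho_0\psi_1=\PP(S^1Y^1)+\PP\{(S^0-S^1)Y^1\}=\PP(S^1Y^1)+\sum_x\int_0^1p_x(y)\,dy.
\]
The Protected in cell $x$ are $nq_x$ of the participants there with $S^1=0$. Hence
\[
\{q_x-F_x(y)\}_+\le p_x(y)\le\min\{q_x,F_x(1)-F_x(y)\}.
\]
This gives $0\le G_\ell\le\rho_0\psi_1\le G_u\le\PP S^1+\sum_xq_x=\rho_0$.

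Within a cell, the records $(S^0,Y^0)$ and $(S^1,Y^1)$ can be paired so that any chosen $nq_x$ records with $S^1=0$ are Protected. Choosing those with the smallest or largest $Y^1$ gives equality on the left or right for all $y$, which proves sharpness. The two identities follow by subtracting $\PP(S^0Y^1)$ from $G_{\ER}$ and $G_{\PI}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}

Consider an array in which $g_i$ is a function of the set of vaccinees other than $i$. Put
\[
D(g)=\PP_1g-\PP_0g,\qquad\delta_m(g)=\frac1n\sum_i\E|g_i(A_m)-g_i(A_{m-1})|.
\]

\begin{lemma}\label{lem:slice}
If $|g_i|\le1$ for all $i$ and the vaccinees form a uniformly random set of size $m$, with $2\le m\le n-2$, then
\[
\E D(g)^2\le\frac2m+\frac2{n-m}+6\delta_m(g).
\]
\end{lemma}

\begin{proof}
Write $D(g)=\sum_i\xi_ig_i$ with $\xi_i=Z_i/m-(1-Z_i)/(n-m)$. The diagonal terms of $D(g)^2$ sum to at most $1/m+1/(n-m)$. For $i\ne j$, let $e_{ab}=\E(g_ig_j\mid Z_i=a,Z_j=b)$. The joint distribution of $(Z_i,Z_j)$ gives
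\[
\E(\xi_i\xi_jg_ig_j)=\frac1{n(n-1)}\left\{(e_{11}-e_{10})+(e_{00}-e_{01})-\frac{e_{11}}m-\frac{e_{00}}{n-m}\right\}.
\]
Summed over ordered pairs, the last two terms contribute at most $1/m+1/(n-m)$.

To bound the other terms, draw a uniform set $B$ of size $m-2$ avoiding $i$ and $j$. Then draw two further distinct participants $k$ and $l$. Writing $B{+}k$ for $B\cup\{k\}$, we have
\begin{align*}
e_{11}&=\E\,g_i(B{+}j)\,g_j(B{+}i),&
e_{10}&=\E\,g_i(B{+}k)\,g_j(B{+}k{+}i),\\
e_{00}&=\E\,g_i(B{+}k{+}l)\,g_j(B{+}k{+}l),&
e_{01}&=\E\,g_i(B{+}k{+}j)\,g_j(B{+}k).
\end{align*}
In the first row, join the two arguments of $g_i$ through $B{+}j{+}k$. In the second row, join them through $B{+}k$. In each row the arguments of $g_j$ differ by one element. Since $|g_i|,|g_j|\le1$, the sum $|e_{11}-e_{10}|+|e_{00}-e_{01}|$ is at most a sum of six expected absolute increments. Each is an increment of $g_i$ or $g_j$ between nested sets of sizes $m-1$ and $m$.

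Now let the pair $(i,j)$ be uniform. Given the index of the function, each of these six nested pairs has the law of $(A_{m-1},A_m)$, by symmetry. Each increment therefore has mean $\delta_m(g)$.
\end{proof}

\begin{lemma}\label{lem:budget}
Let $f$ be a monotone function from subsets of $n-1$ participants to $[0,1]$, and put $t_m=\E|f(A_m)-f(A_{m-1})|$. Then $\sum_mt_m\le1$. If $f$ depends on at most $d$ participants, then $t_m\le C\omega$ for $\kappa n\le m\le(1-\kappa)n$.
\end{lemma}

\begin{proof}
The increments along any ordering have one sign, so their absolute values sum to at most one. The second claim is trivial for $d=0$. Otherwise let $f$ depend only on a set $J$ of size $d$. Let $e_r$ be the expected absolute increment when the $r$th member of $J$ to appear is added, so that $\sum_re_r\le1$. The positions occupied by $J$ are independent of the order within $J$. Hence
\[
t_m=\frac d{n-1}\sum_{r=1}^de_r\Pr(H=r-1),
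\]
where $H$ is hypergeometric with $m-1$ draws from $n-2$ items, of which $d-1$ are marked. Its variance satisfies
\[
1+\operatorname{Var}H=1+\frac{(m-1)(n-1-m)(d-1)(n-1-d)}{(n-2)^2(n-3)}\ge c\,\frac{d(n-d)}n,
\]
because $d(n-d)=(d-1)(n-1-d)+n-1$. A log-concave distribution on the integers with variance $v$ has point probabilities at most an absolute constant times $(1+v)^{-1/2}$ (Bobkov et al., 2022). The hypergeometric distribution is log-concave, so $t_m\le C(d/n)\{d(n-d)/n\}^{-1/2}\le C\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
\emph{Herd effects.} Let $\Delta$ denote the change when one other participant is vaccinated. Since $Y_i^z=(1-S_i^z)y_i(z,0;\cdot)+S_i^zy_i(z,1;\cdot)$,
\begin{equation}\label{eq:inc}
\|\Delta T_i\|_1\le\sum_{z=0}^1\big\{2|\Delta S_i^z|+|\Delta y_i(z,0;\cdot)|+|\Delta y_i(z,1;\cdot)|\big\}.
\end{equation}
All functions on the right are monotone, and their coefficients sum to eight. Lemma \ref{lem:budget} gives both claims about $h_m$.

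\emph{Definition of $W$.} For an array $g$ with values in $[0,1]$, let
\[
M(g)=\sum_{z=0}^1\sum_x|(\PP_z-\PP)(I_xg)|.
\]
Let $g^y=(1-S^1)I(Y^1\le y)$. Define $\bar M$ as $\int_0^1M(g^y)\,dy$ plus the sum of $M(g)$ over the seven arrays
\[
S^0,\quad S^0Y^0,\quad(1-S^0)Y^0,\quad S^1,\quad1-S^1,\quad S^1Y^1,\quad(1-S^1)Y^1.
\]
Set $W=2\bar M$.

\emph{Second moment.} Since $\PP$ is a convex combination of $\PP_0$ and $\PP_1$, we have $M(g)=\sum_x|D(I_xg)|$. With independent uniform signs $\sigma_1,\dots,\sigma_K$,
\[
M(g)^2\le K\sum_xD(I_xg)^2=K\,\E_\sigma D(\sigma_Xg)^2.
\]
Fixed signs do not change $\delta_m$. Lemma \ref{lem:slice} therefore gives
\[
\E\{M(g)^2\mid N=m\}\le2K\{1/m+1/(n-m)+3\delta_m(g)\}.
\]
Each of the seven arrays satisfies $|\Delta g_i|\le\|\Delta T_i\|_1$, so $\delta_m(g)\le h_m$. Also $\int_0^1|\Delta g_i^y|\,dy\le|\Delta S_i^1|+|\Delta Y_i^1|$, so $\int_0^1\delta_m(g^y)\,dy\le h_m$. Jensen's inequality for the integral and Cauchy--Schwarz for the eight terms of $\bar M$ yield \eqref{eq:cond}.

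\emph{Errors of the estimators.} Clearly $|\rho_{0,n}-\rho_0|\le\bar M$. We claim that $|G_n-G|\le\bar M$ for each of the five numerators. This is immediate for $G_0$ and $G_{\ER}$. For $G_\ell$ and $G_u$ it follows from the Lipschitz property of the positive part and the minimum, together with
\[
\sum_x|q_{x,n}-q_x|\le M(S^0)+M(S^1),\qquad\sum_x|F_{x,n}(y)-F_x(y)|\le M(g^y),
\]
where $g^y=1-S^1$ at $y=1$. For $G_{\PI}$, put $r_x=F_x(1)\mu_x=\PP\{I_x(1-S^1)Y^1\}$. Since $0\le q_x\le F_x(1)$ and $0\le\mu_{x,n}\le1$,
\begin{align*}
|q_{x,n}\mu_{x,n}-q_x\mu_x|&\le|q_{x,n}-q_x|+F_x(1)|\mu_{x,n}-\mu_x|\\
&\le|q_{x,n}-q_x|+|F_{x,n}(1)-F_x(1)|+|r_{x,n}-r_x|.
\end{align*}
This holds also when a denominator is zero. Summing over $x$ proves the claim.

Finally, if $G=\rho_0\theta+\beta$ with $\theta\in[0,1]$, then
\[
|G_n-\rho_{0,n}\theta|\le|G_n-G|+|\rho_{0,n}-\rho_0|+|\beta|\le W+|\beta|.
\]
With Theorem \ref{thm:id}, this gives \eqref{eq:W1} and \eqref{eq:W2} when $\rho_{0,n}>0$. They are trivial when $\rho_{0,n}=0$.
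\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}
Outside the $\lceil R\rceil$ most probable values of $N$, each value has probability at most $Q^*(R)/R$. For nonnegative numbers $a_m$ indexed by the possible values of $N$, it follows that
\begin{equation}\label{eq:rearr}
\E a_N\le Q^*(R)\Big(\max_ma_m+\frac1R\sum_ma_m\Big).
\end{equation}
First take $a_m=\E(W^2\mid N=m)$. Theorem \ref{thm:est} and $\omega\ge1/n$ give $a_m\le CK\omega$ and $\sum_ma_m\le CK$. Apply \eqref{eq:rearr} with $R=1/\omega$. Next take $a_m=\Pr(W>t\mid N=m)$. Then $a_m\le1$, and $\sum_ma_m\le CK/t^2$ by Markov's inequality. Apply \eqref{eq:rearr} with $R=K/t^2$. The last claim is the case $d=n-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We construct populations in which an outbreak occurs in a hidden group when none of its members is vaccinated. The placebo arm shows only about $R$ outbreaks, so the abundance of groups is uncertain by a relative amount $R^{-1/2}$. That abundance governs how many vaccinees were Protected.

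\begin{proof}
Put $\gamma=\kappa^2/10$. Suppose first that $R\le c_1n$, for a small constant $c_1$ chosen below.

\emph{Two priors on populations.} Let $\mathcal I$ be a set of $\lceil R\rceil$ consecutive integers with $\Pr(N\in\mathcal I)=Q(R)$, and let $m_0\in\mathcal I$ be a possible value of $N$. Define
\[
b=d+1,\quad k=\lfloor\gamma n/R\rfloor,\quad v_0=\lceil b(1-m_0/n)\rceil,\quad
\Lambda=\frac{\kappa b}{4k},\quad\eta=\Big(\frac{\gamma}{6R}\Big)^{1/2},
\]
with $\Lambda=\infty$ if $k=0$. Since $(n\omega)^2=nb/(n-b+1)\le b^2$, we have
\begin{equation}\label{eq:k}
k\le\gamma n/R\le\gamma n\omega\le\gamma b,\qquad\kappa b\le v_0\le b,\qquad\Lambda\ge1.
\end{equation}
Draw a uniform set $\mathcal D$ of $\lceil n/4\rceil$ participants. Independently, draw $\lfloor n/b\rfloor$ disjoint blocks of size $b$ uniformly at random. Under prior $\vartheta\in\{0,1\}$, give each $(k+1)$-subset of each block an independent Poisson count with mean $(1+\vartheta\eta)/\binom{v_0}k$. Call the subset a \emph{group} if its count is positive.

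Members of $\mathcal D$ are always infected. Any other participant $i$ is never infected when vaccinated. When unvaccinated, $i$ is infected exactly if $i$ lies in a block and at least one of the following holds:
\begin{itemize}
\item[(a)] $i$ belongs to a group whose other members are all unvaccinated;
\item[(b)] at least $v_0+\Lambda$ other members of the block are unvaccinated.
\end{itemize}
Set $Y_i=S_i$. Each such population satisfies Assumptions 1--2, has degree at most $d$, and has $\rho_0\ge1/4$.

\emph{Good blocks.} Condition on an assignment with $N\in\mathcal I$. Let $v_B$ be the number of unvaccinated members of block $B$, and call $B$ \emph{good} if $|v_B-v_0|<\Lambda$. The count $v_B$ is hypergeometric. Its mean is within $bR/n+1$ of $v_0$, and its variance is at most $b(n-b+1)/n=\{b/(n\omega)\}^2$. If $k\ge1$, then each of $bR/n$, $1$ and $b/(n\omega)$ is at most $\gamma b/k$ by \eqref{eq:k}. Thus $\E(v_B-v_0)^2\le5(\gamma b/k)^2$, and $B$ fails to be good with probability at most $80\gamma^2/\kappa^2\le\kappa/4$. If $k=0$, all blocks are good.

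The blocks cover at least half of the participants. The expected number of vaccinees in good blocks is therefore at least $\kappa n/2-\kappa n/4$. Let $N'$ count those of them outside $\mathcal D$. Then $\E N'\ge\kappa n/8$ and $N'\le n$, so
\begin{equation}\label{eq:good}
\Pr(N'\ge\kappa n/16\mid\bm Z)\ge\kappa/16.
\end{equation}
Condition also on $\mathcal D$ and the blocks, whose law does not depend on $\vartheta$, and suppose that $N'\ge\kappa n/16$. Put
\[
a_B=\binom{v_B}k\Big/\binom{v_0}k=\prod_{r=0}^{k-1}\Big(1+\frac{v_B-v_0}{v_0-r}\Big).
\]
For $k\ge1$, each denominator is at least $\kappa b/2=2k\Lambda$. Hence $1/2\le a_B\le2$ for good blocks. Since $a_B$ is nondecreasing in $v_B$ and $\Lambda\ge1$, also $a_B\le(1+1/k)^k\le3$ whenever $v_B<v_0+\Lambda+1$. For $k=0$ we have $a_B=1$.

\emph{The data barely distinguish the priors.} Reveal the Poisson counts of all wholly unvaccinated subsets in blocks with $v_B<v_0+\Lambda+1$. These counts determine the trial data, because in the remaining blocks every unvaccinated member is infected by (b). Under prior $0$ their total mean is
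\[
\lambda=\sum_B\binom{v_B}{k+1}\Big/\binom{v_0}k\le\sum_B\frac{a_Bb}{k+1}\le\frac{3n}{k+1}\le\frac{3R}\gamma,
\]
where the sums run over the revealed blocks. The Kullback--Leibler divergence between the two laws of the revealed counts is $\lambda\{\eta-\log(1+\eta)\}\le\lambda\eta^2/2\le1/4$. By Pinsker's inequality, their total variation distance is at most $3/8$.

\emph{The estimand distinguishes them.} Let $H_0$ and $H_1$ be the numbers of Protected participants in the placebo and vaccine arms. Then
\begin{equation}\label{eq:psi}
\psi_1=\frac{|\mathcal D|}{|\mathcal D|+H_0+H_1},
\end{equation}
and $H_0$ is determined by the revealed counts. The denominator is at most $n$, so a unit change in $H_1$ changes $\psi_1$ by at least $1/(4n)$.

Whether a vaccinee $i$ is Protected depends only on the counts of subsets whose sole vaccinee is $i$. These collections of subsets are disjoint for different vaccinees, and disjoint from the revealed subsets. Thus $H_1$ is a sum of independent indicators, is independent of the revealed counts, and has variance at most $n/4$. The mean of every indicator is nondecreasing in $\vartheta$. For the vaccinees counted by $N'$ it equals $1-\exp\{-(1+\vartheta\eta)a_B\}$. The difference $\Gamma$ between the two means of $H_1$ therefore satisfies
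\[
\Gamma\ge N'e^{-2}(1-e^{-\eta/2})\ge N'\eta/30\ge\kappa n\eta/480.
\]
Choose $c_1$ so that $R\le c_1n$ implies $\Gamma\ge8n^{1/2}$. By Chebyshev's inequality, $H_1$ is within $\Gamma/4$ of its mean with probability at least $15/16$ under either prior.

Given $H_0$, formula \eqref{eq:psi} maps the possible values of $H_1$ in these two ranges to two sets at distance at least $\Gamma/(8n)$. Consider the test that selects prior $0$ when $\hat\psi$ is at distance less than $\Gamma/(16n)$ from the first set. It is a function of the revealed counts, so its two error probabilities sum to at least $5/8$. Hence
\[
\sum_{\vartheta=0}^1\Pr\nolimits_\vartheta\{|\hat\psi-\psi_1|\ge\Gamma/(16n)\}\ge\frac58-\frac2{16}=\frac12.
\]
Here $\Gamma/(16n)>cR^{-1/2}$. Remove the conditioning by \eqref{eq:good} and average over the two priors. An error above $cR^{-1/2}$ then has probability at least $\kappa Q(R)/64$, and some fixed population attains at least this average.

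\emph{The case $R>c_1n$.} Draw $\mathcal D$ as before. Let every other participant independently be Protected or Immune with probability $1/2$ each, with no interference. Let $N'$ count all vaccinees outside $\mathcal D$. Then \eqref{eq:good} holds for every assignment. Given $\bm Z$, $\mathcal D$ and the data, $H_1$ is binomial with parameters $N'$ and $1/2$. On the event in \eqref{eq:good}, its point probabilities are at most $Cn^{-1/2}$. By \eqref{eq:psi}, at most $8c_2n^{1/2}+1$ values of $H_1$ put $\psi_1$ within $c_2n^{-1/2}$ of $\hat\psi$. For small $c_2$ and large $n$, these values have total probability at most $1/2$. Since $n^{-1/2}>c_1^{1/2}R^{-1/2}$ and $Q(R)\le1$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}}

\begin{proof}
Let $\hat\theta$ be the relevant plug-in estimator, truncated to $[0,1]$. By Theorem \ref{thm:est},
\[
\kappa|\hat\theta-\theta|\le\rho_{0,n}|\hat\theta-\theta|+|\rho_{0,n}-\rho_0|\le2W,
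\]
and the same holds for $\psi_0$. The upper bounds follow from Theorem \ref{thm:upper} and the inequality $Q(aR)\le\lceil a\rceil Q(R)$.

The populations in Theorem \ref{thm:lower} belong to every version of $\mathcal P_d$ and have $\theta=\psi_1$ and $\psi_0=1$. Taking $R=1/\omega$ gives mean squared error at least $c\,\omega Q(1/\omega)$. For $d=n-1$ this is $cQ(1)=cQ^*(1)$, so unimodality is not needed. For the tail probability, take $d=n-1$ and $R=c^2/t^2\ge1$, with $c$ the constant of Theorem \ref{thm:lower}, and use $Q(aR)\le\lceil a\rceil Q(R)$ again.
\end{proof}

\section{Covariate-dependent randomization}

\begin{thm}
Suppose that Assumptions 1--2 hold with degree at most $d$, and that the $Z_i$ are independent with known probabilities $\pi_i\in[\kappa,1-\kappa]$. Let $\PP_z$ be the normalized inverse probability weighted average over arm $z$. Then \eqref{eq:W1} and \eqref{eq:W2} hold with
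\[
\E W^2\le CK(d+1)^{1/2}/n\le CKn^{-1/2}.
\]
\end{thm}

\begin{proof}
Define $W$ as in Supplement C.2. The proof of \eqref{eq:W1} and \eqref{eq:W2} is unchanged. We bound the contribution of arm 1 to $W$, the other arm being symmetric.

Let $\xi_i=Z_i/\pi_i-1$, and let $\Delta_j$ be the change when $j$ is vaccinated. Suppose that $|g_i|\le1$ and that $g_i$ does not depend on $Z_i$. Conditioning on all assignments but $Z_i$ and $Z_j$ gives the standard identity
\[
\E(\xi_i\xi_jg_ig_j)=(1-\pi_i)(1-\pi_j)\,\E(\Delta_jg_i\,\Delta_ig_j),\qquad i\ne j.
\]
Hence $\E\{\PP(\xi g)\}^2\le(\kappa n)^{-1}+2n^{-2}\sum_{i\ne j}\E|\Delta_jg_i|$.

For a monotone $f$ with values in $[0,1]$, Bessel's inequality gives $\sum_j\pi_j(1-\pi_j)(\E|\Delta_jf|)^2\le\operatorname{Var}f\le1/4$. If $f$ depends on at most $d$ assignments, then $\sum_j\E|\Delta_jf|\le Cd^{1/2}$. By \eqref{eq:inc}, $\sum_j\E\|\Delta_jT_i\|_1\le Cd^{1/2}$ as well.

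Finally, for $g$ with values in $[0,1]$,
\[
\sum_x|(\PP_1-\PP)(I_xg)|\le|\PP\xi|+\sum_x|\PP(\xi I_xg)|.
\]
The random-sign argument of Supplement C.2, applied to the same eight terms, completes the proof.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Bobkov, S. G., Marsiglietti, A., and Melbourne, J. (2022). Concentration functions and entropy bounds for discrete log-concave distributions. \emph{Combinatorics, Probability and Computing}, 31:54--72.
\item Chen, X., Harhay, M. O., and Li, F. (2026). Beyond principal ignorability: Sharp sensitivity bounds for principal stratification. arXiv:2606.01669.
\item Choi, D. (2017). Estimation of monotone treatment effects in network experiments. \emph{Journal of the American Statistical Association}, 112:1147--1155.
\item Codi, A., Rogawski McQuade, E., Nabi, R., Stensrud, M., Choi, K., and Benkeser, D. (2026). Causal vaccine effects on post-infection outcomes in the Naturally Infected. arXiv:2604.00133.
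\item Halloran, M. E. and Hudgens, M. G. (2012). Causal inference for vaccine effects on infectiousness. \emph{International Journal of Biostatistics}, 8(2).
\item Horowitz, J. L. and Manski, C. F. (1995). Identification and robustness with contaminated and corrupted data. \emph{Econometrica}, 63:281--302.
\item Hu, Y., Li, S., and Wager, S. (2022). Average direct and indirect causal effects under interference. \emph{Biometrika}, 109:1165--1172.
\item Hudgens, M. G. and Halloran, M. E. (2008). Toward causal inference with interference. \emph{Journal of the American Statistical Association}, 103:832--842.
\item Jiang, Z., Yang, S., and Ding, P. (2022). Multiply robust estimation of causal effects under principal ignorability. \emph{Journal of the Royal Statistical Society, Series B}, 84:1423--1445.
\item Lee, D. S. (2009). Training, wages, and sample selection: Estimating sharp bounds on treatment effects. \emph{Review of Economic Studies}, 76:1071--1102.
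\item Leung, M. P. (2022). Causal inference under approximate neighborhood interference. \emph{Econometrica}, 90:267--293.
\item Li, S. and Wager, S. (2022). Random graph asymptotics for treatment effect estimation under network interference. \emph{Annals of Statistics}, 50:2334--2358.
\item O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.
\item Park, S., Lu, W., and Yang, S. (2026). Sharp sensitivity bounds and maximin policy learning under violations of principal ignorability. arXiv:2611.33585.
\item S\"avje, F., Aronow, P. M., and Hudgens, M. G. (2021). Average treatment effects in the presence of unknown interference. \emph{Annals of Statistics}, 49:673--701.
\item Talagrand, M. (1996). How much are increasing sets positively correlated? \emph{Combinatorica}, 16:243--258.
\item VanderWeele, T. J. and Tchetgen Tchetgen, E. J. (2011). Bounding the infectiousness effect in vaccine trials. \emph{Epidemiology}, 22:686--693.
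\item Zhang, J. L. and Rubin, D. B. (2003). Estimation of causal effects via principal stratification when some outcomes are truncated by ``death''. \emph{Journal of Educational and Behavioral Statistics}, 28:353--368.
\end{list}

\end{document}
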